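\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
\newcommand{\HH}{\mathbb{H}^3}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}

\title[Discrete CMC-1 surfaces of arbitrary topology]{Discrete CMC-1 surfaces of arbitrary topology via spherical cone metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lam's Weierstrass representation describes simply connected discrete CMC-1 surfaces in hyperbolic space by pairs of unbranched circle patterns. We extend it to arbitrary topology and to branched Gauss maps, and we reduce the period problem to one equation per vertex for a spherical cone metric. We then solve this equation near any smooth CMC-1 surface other than a horosphere. Every compact piece of such a surface, whatever its topology and its umbilics, is thus a limit of discrete CMC-1 surfaces whose periods close exactly. The meshes may be irregular, and the rate of convergence is optimal up to a logarithm.
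\end{abstract}

\maketitle

A discretization of a class of surfaces should retain the structure of the smooth theory, and it should be flexible enough to reach every smooth member of the class. For surfaces of constant mean curvature $1$ in hyperbolic space (CMC-1 surfaces), the structure in question is Bryant's representation \cite{Bryant,UY93} by two holomorphic maps, the hyperbolic Gauss map $G$ and the secondary Gauss map $g$. The representation is local. On a domain with topology the surface must also close up along every loop, and arranging this is the period problem.

Lam \cite{Lam} replaced the two holomorphic maps by circle patterns. Let $M=(V,E,F)$ be a connected oriented triangulated surface, possibly with boundary, with universal cover $\hat M=(\hat V,\hat E,\hat F)$. A \textbf{circle pattern} with \textbf{holonomy} $\rho:\pi_1(M)\to PSL(2,\CC)$ is a $\rho$-equivariant map $z:\hat V\to\CC\cup\{\infty\}$ taking three distinct values on each face. An interior edge $ij$ with left face $ijk$ and right face $jil$ has the \textbf{cross ratio}
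\[
X_{ij}=-\frac{(z_k-z_i)(z_l-z_j)}{(z_i-z_l)(z_j-z_k)} .
\]
The pattern is \textbf{Delaunay} if $\Arg X\in[0,\pi)$. The product of the cross ratios around an interior vertex $i$ is $1$, so $\sum_j\Arg X_{ij}=2\pi m_i$ for an integer $m_i$, the \textbf{degree} at $i$.

Two patterns $z,\tilde z$ determine the \textbf{osculating M\"obius transformation} $A:\hat F\to PSL(2,\CC)$, where $A_{ijk}$ takes $z_i,z_j,z_k$ to $\tilde z_i,\tilde z_j,\tilde z_k$. A \textbf{discrete CMC-1 surface} is a realization of the dual mesh in $\HH$ with horospherical faces, each having integrated mean curvature equal to its area. The points at infinity of the horospheres form its \textbf{Gauss map} (Section \ref{sec:nets}). For simply connected $M$ and $m\equiv1$, the main theorem of \cite{Lam} identifies these surfaces with the maps $AA^*$ that come from Delaunay patterns with $|X|=|\tilde X|$. It is also shown there, using \cite{Bu16,Bu18}, that simply connected CMC-1 surfaces without umbilics can be approximated on triangular lattices. The period problem is left open.

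We remove the restrictions on the topology, the branching and the mesh. In the following statement horospheres are written as light-like vectors $U$ of Minkowski space, and \textbf{positive} refers to an orientation condition on the three face normals at each vertex of the surface.

\begin{theorem}\label{thm:weier}
Let $\tilde z$ be a Delaunay circle pattern on $M$ with holonomy $\rho$, cross ratios $\tilde X$ and degrees $m_i$.
\begin{enumerate}
\item Consider the Delaunay patterns $z$ with holonomy in $PSU(2)$, with $|X|=|\tilde X|$, with degrees $m_i$, and with no edge joining antipodal points. Modulo $PSU(2)$, they correspond bijectively, by $f=AA^*$, to the discrete CMC-1 surfaces with holonomy $\rho$ and Gauss map $\tilde z$.
\item Fix $\rho$-equivariant horospheres $U_i$ at the points $\tilde z_i$. For $v:V\to\RR$ put
\begin{equation}\label{eq:scaling}
c_{ij}(v)=e^{(v_i+v_j)/2}\sqrt{-2\langle U_i,U_j\rangle}.
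\end{equation}
The horospheres $e^{v_i}U_i$ carry a positive discrete CMC-1 surface if and only if the $c_{ij}(v)$ are the chord lengths of a Delaunay spherical cone metric on $M$ whose angles satisfy
\begin{equation}\label{eq:cone}
\sum_{\tau\ni i}\beta^\tau_i(v)=2\pi m_i\quad\text{at every interior vertex } i .
\end{equation}
This surface is unique and has holonomy $\rho$. Every positive discrete CMC-1 surface with holonomy $\rho$ and Gauss map $\tilde z$ arises from exactly one $v$.
\end{enumerate}
\end{theorem}

Equation \eqref{eq:cone} involves no periods. Our main result is that it can be solved near a smooth surface. Let $\Sigma$ be a connected Riemann surface, and let $f:\hat\Sigma\to\HH$ be a conformal CMC-1 immersion of its universal cover, equivariant under $\rho:\pi_1(\Sigma)\to PSL(2,\CC)$ and not contained in a horosphere. Immersions of $\Sigma$ itself into $\HH$ are the case of trivial $\rho$. The round metric pulls back by $g$ to a spherical metric $\sigma$ on $\Sigma$ with cone points at the umbilics. A \textbf{$\kappa$-regular mesh of size $h$} is a $\sigma$-geodesic triangulation that is uniformly non-degenerate and uniformly Delaunay and has the umbilics among its vertices (Definition \ref{def:mesh}). For small $\kappa$, such meshes exist for all small $h$ (Lemma \ref{lem:mesh}).

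\begin{theorem}\label{thm:main}
Let $K\subset\Sigma$ be compact and connected, let $\Omega'\supset K$ be open and relatively compact, and let $\kappa>0$. If $\Sigma$ is closed, take $K=\Sigma$ and assume that $f$ has no non-zero Jacobi field on $\Sigma$. Then there are $h_0,C>0$ with the following property.

For every $\kappa$-regular mesh of size $h<h_0$ on $\Omega'$, the triangles meeting $K$ carry a positive discrete CMC-1 surface $f_h$ such that
\begin{enumerate}
\item $f_h$ has holonomy exactly $\rho$, and its Gauss map is the restriction of $G$ to the vertices;
\item the face dual to a vertex $i$ lies on a horosphere at distance at most $Ch|\log h|$ from the horosphere tangent to $f$ at $i$;
\item for each of these triangles $\tau$ and each $p\in\tau$,
\[
\dist\big(f_h(\tau),f(p)\big)\le C\,|\log h|\,\diam f(\tau).
\]
\end{enumerate}
\end{theorem}

Here $\diam f(\tau)$ is of order $h$ away from the umbilics, and of order $h^{1/m}$ at an umbilic where $g$ has local degree $m$. So $f_h\to f$ uniformly on $K$. No bound below $\frac12\diam f(\tau)$ is possible in (3). There are no closed CMC-1 surfaces in $\HH$, so for trivial $\rho$ the theorem has no non-degeneracy hypothesis. It applies, for instance, to arbitrarily large compact parts of the surfaces of positive genus in \cite{RUY}. Wherever the mesh is a lattice the convergence is $C^\infty$ (Proposition \ref{prop:lattice}), which recovers the convergence theorem of \cite{Lam}. We do not construct discrete ends, and, as in \cite{Lam}, faces are not required to be embedded.

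Theorem \ref{thm:weier} is a discrete version of the correspondence of Umehara and Yamada \cite{UY96} between spherical cone metrics and CMC-1 surfaces with prescribed Gauss map. The proof of its first part adapts the argument of \cite{Lam}. Formula \eqref{eq:scaling} is the spherical form of vertex scaling \cite{Luo,BPS}, whose linearization is studied in \cite{IL}. The existence results of \cite{IPW,LX} for spherical vertex scaling concern the sphere and allow the triangulation to change. For the related discrete minimal surfaces in $\RR^3$, a systematic construction with non-trivial topology is listed as an open question in \cite{LY}.

The closest analytic results are those of Gu, Luo and Wu \cite{GLW}, Wu and Zhu \cite{WZ}, and Luo, Wu and Zhu \cite{LWZ} on discrete uniformization. We take from them the plan of sampling the smooth solution and correcting an angle defect that is nearly a divergence. Three further difficulties arise here: the linearized operator is indefinite, the metric has cone points, and the vertices of $f_h$ depend on the \emph{gradient} of $v$. An estimate $v=O(h)$, of the kind proved in those papers, does not show that this gradient tends to zero. We obtain the gradient estimate from a Campanato-type iteration, a method applied to finite elements in \cite{Dolzmann}.

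Section \ref{sec:background} fixes notation, and Section \ref{sec:weier} proves Theorem \ref{thm:weier}. In Section \ref{sec:mesh} we show that the tangent horospheres of a smooth surface almost solve \eqref{eq:cone}. In Section \ref{sec:solve} we correct them to an exact solution. Section \ref{sec:conv} proves Theorem \ref{thm:main} and treats lattices.

\section{Background}\label{sec:background}

\subsection{Horospheres}
We identify $\RR^{3,1}$ with the Hermitian $2\times2$ matrices, with $\langle U,U\rangle=-\det U$. Then $\HH$ consists of the positive matrices of determinant $1$, the group $PSL(2,\CC)$ acts by $U\mapsto AUA^*$, and $PSU(2)$ is the stabilizer of the identity matrix $O$. A vector of the future light cone has the form $U=2\xi\xi^*$ with $\xi\in\CC^2\setminus\{0\}$. We identify it with the horosphere $\{x\in\HH:\langle x,U\rangle=-1\}$, whose point at infinity is $\xi_1/\xi_2$. The horosphere $e^vU$ is parallel to $U$ at distance $|v|$.

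The horosphere $U$ contains $O$ exactly when $|\xi|=1$. In that case $U=(1,\nu)$ with $\nu$ in the unit sphere $S^2$. This identifies $S^2$ with $\CC\cup\{\infty\}$, and we give $S^2$ the complex orientation. For two horospheres put
\[
c(U,U')=\sqrt{-2\langle U,U'\rangle}=2|\det(\xi,\xi')| .
\]
At a common point $x$ their unit normals are $U-x$ and $U'-x$, and $c(U,U')$ is the chordal distance between these normals.

\subsection{Spherical cone metrics}
Spherical triangles are understood to be non-degenerate and convex. A spherical cone metric on $M$ makes each face $\tau$ such a triangle, with angles $\beta_i^\tau$. An edge of length $l$ has chord length $2\sin(l/2)$.

Place two adjacent triangles $\tau=ijk$ and $\tau'=jil$ side by side in $S^2$, both positively oriented. Then
\begin{equation}\label{eq:arg}
\Arg X_{ij}=\tfrac12\big(\beta_i^\tau+\beta_j^\tau-\beta_k^\tau\big)+\tfrac12\big(\beta_i^{\tau'}+\beta_j^{\tau'}-\beta_l^{\tau'}\big).
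\end{equation}
Indeed, $\Arg X_{ij}$ is the signed angle at $z_i$ between the radii of the two circumcircles. Dividing each triangle into three signed isosceles triangles at its circumcentre shows that the two summands are the angles between these radii and the edge. Each lies in $(-\pi/2,\pi/2)$. The metric is \emph{Delaunay} if the right side of \eqref{eq:arg} is non-negative at all interior edges. The sum of \eqref{eq:arg} over the edges at an interior vertex is the cone angle there.

\subsection{Discrete CMC-1 surfaces}\label{sec:nets}
The following definitions are those of \cite{Lam}, with holonomy and branching allowed. A \emph{horospherical net} with holonomy $\rho$ consists of $\rho$-equivariant points $f_\tau\in\HH$, $\tau\in\hat F$, and horospheres $U_i$, $i\in\hat V$, such that $f_\tau$ lies on $U_i$ whenever $i\in\tau$. Adjacent horospheres meet transversally. Their points at infinity form a Delaunay pattern $\tilde z$, the Gauss map. The points $f_{ijk}$ and $f_{jil}$ are joined by an arc of the circle $U_i\cap U_j$ that is shorter than a semicircle.

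This arc is traced by a rotation $R_{ij}$ about the geodesic $\tilde z_i\tilde z_j$, taking $f_{ijk}$ to $f_{jil}$. In a coordinate with $\tilde z_i=\infty$ and $\tilde z_j=0$ we write
\[
R_{ij}(w)=e^{-\mathbf i\theta_{ij}}w,\qquad \theta_{ij}=\theta_{ji}\in(-\pi,\pi).
\]
If $\alpha_{ij}$ is the dihedral angle, the circle has radius $|\cot(\alpha_{ij}/2)|$ in either horosphere. With $\alpha_{ij}$ signed as in \cite{Lam}, the length $\ell_{ij}$ of the arc satisfies $\ell_{ij}\tan(\alpha_{ij}/2)=\theta_{ij}$. The integrated mean curvature of the face dual to an interior vertex $i$ is $H_i=\Area_i+\frac12\sum_j\ell_{ij}\tan(\alpha_{ij}/2)$.

\begin{definition}\label{def:cmc}
A horospherical net is a discrete CMC-1 surface if $H_i=\Area_i$, that is $\sum_j\theta_{ij}=0$, at all interior vertices, and $\theta_{ij}+\Arg\tilde X_{ij}\in[0,\pi)$ at all interior edges.
\end{definition}

In \cite{Lam} the first condition is written as $H_i/\Area_i=1$. We clear the denominator because a face of $AA^*$ may have zero area, as it does when $z=\tilde z$.

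The net is \emph{positive} if at every $f_{ijk}$ the normals of $U_i,U_j,U_k$ span a positively oriented spherical triangle. Equivalently, $f_{ijk}$ lies outside the closed half-space spanned by the disk to the left of the oriented circle through $\tilde z_i,\tilde z_j,\tilde z_k$. Three horospheres have at most one positive common point. Indeed, the triangles of normals at two such points are congruent and equally oriented. So one point is taken to the other by an element of $PSL(2,\CC)$ fixing $\tilde z_i,\tilde z_j,\tilde z_k$, which is the identity.

\subsection{Smooth CMC-1 surfaces}
Let $f$ be as in Theorem \ref{thm:main}. We use Bryant's representation in the following form.

\begin{proposition}[\cite{Bryant,UY93}]
After conjugating the complex structure if necessary, $f=AA^*$ for a holomorphic map $A:\hat\Sigma\to SL(2,\CC)$, unique up to a constant right factor in $SU(2)$, with
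\begin{equation}\label{eq:bryant}
\omega:=A^{-1}dA=\begin{pmatrix}g&-g^2\\1&-g\end{pmatrix}\eta .
\end{equation}
Here $g$ is a non-constant meromorphic function and $\eta$ is a holomorphic $1$-form. The induced metric is $ds^2=(1+|g|^2)^2|\eta|^2$, and the umbilics are the branch points of $g$. The Gauss map $G(p)$ is the image of $g(p)$ under $A(p)$.
\end{proposition}

Changing $A$ by $SU(2)$ rotates $g$. Hence $\sigma=4|dg|^2/(1+|g|^2)^2$ is defined on $\Sigma$. Its cone angle at $p$ is $2\pi m(p)$, where $m(p)$ is the local degree of $g$. The Jacobi fields of $f$ are the solutions of $\Delta_\sigma\varphi+2\varphi=0$.

Let $\xi$ be a unit vector proportional to $(g,1)^T$, and put
\begin{equation}\label{eq:U}
U=2(A\xi)(A\xi)^* .
\end{equation}
Then $\langle f,U\rangle=-1$. Since $\omega\xi=0$, we also have $\langle df,U\rangle=0$ and $\langle dU,dU\rangle=\sigma$. Thus $U(p)$ is the horosphere tangent to $f$ at $p$ with point at infinity $G(p)$. It is $\rho$-equivariant.

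\section{Weierstrass representation}\label{sec:weier}

We need one identity from \cite{Lam}. Let $A$ be the osculating M\"obius transformation from $z$ to $\tilde z$, and normalize $\tilde z_i=\infty$, $\tilde z_j=0$. Then $A_{jil}A_{ijk}^{-1}$ is a map $w\mapsto\lambda w$, and $A_{ijk}$ takes $z_i,z_j,z_k,z_l$ to $\infty,0,\tilde z_k,\tilde z_l/\lambda$. Since $\tilde X_{ij}=-\tilde z_l/\tilde z_k$, we obtain
\begin{equation}\label{eq:transition}
A_{jil}A_{ijk}^{-1}(w)=(\tilde X_{ij}/X_{ij})\,w .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:weier}]
(1) Let $z$ be as stated, with holonomy $\rho_0$. Then $A_{\gamma\tau}=\rho(\gamma)A_\tau\rho_0(\gamma)^{-1}$, so $f=AA^*$ is $\rho$-equivariant. By \eqref{eq:transition}, $A_{jil}A_{ijk}^{-1}$ is the rotation $R_{ij}$ with
\[
\theta_{ij}=\Arg X_{ij}-\Arg\tilde X_{ij}\in(-\pi,\pi).
\]
It preserves every horosphere at $\tilde z_i$. Therefore the image under $A_\tau$ of the horosphere at $z_i$ through $O$ is the same for all $\tau\ni i$, and it contains all these $f_\tau$. Adjacent horospheres are transversal because $z_i$ and $z_j$ are neither equal nor antipodal. Equality of the degrees gives $\sum_j\theta_{ij}=0$, and $\theta+\Arg\tilde X=\Arg X\in[0,\pi)$. So $f$ is a discrete CMC-1 surface.

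Conversely, let $f$ be given. Put $\tilde z_i=\infty$ for an interior vertex $i$. The product of the $R_{ij}$ around $i$ is a translation, because $\sum_j\theta_{ij}=0$. It fixes a point $f_\tau\in\HH$, so it is the identity. As $\hat M$ is simply connected, there is $A:\hat F\to PSL(2,\CC)$ with
\begin{equation}\label{eq:frame}
A_{jil}=R_{ij}A_{ijk},\qquad AA^*=f ,
\end{equation}
and $A$ is unique up to a constant right factor in $PSU(2)$. The point $z_i=A_\tau^{-1}(\tilde z_i)$ does not depend on $\tau\ni i$, and \eqref{eq:transition} gives $X=e^{\mathbf i\theta}\tilde X$. By Definition \ref{def:cmc}, $z$ is Delaunay and has degrees $m_i$. By transversality it has no antipodal edge.

For $\gamma\in\pi_1(M)$, the map $\tau\mapsto\rho(\gamma)^{-1}A_{\gamma\tau}$ also solves \eqref{eq:frame}. It therefore equals $A\rho_0(\gamma)^{-1}$ with $\rho_0(\gamma)\in PSU(2)$, and $z$ has holonomy $\rho_0$. The uniqueness in \eqref{eq:frame} shows that the two constructions are mutually inverse.

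(2) Suppose that $v$ satisfies the conditions. Develop the triangles into $S^2$ with positive orientation. By \eqref{eq:cone} the development closes up around each interior vertex, so it defines a pattern $z$ with holonomy in $PSU(2)$. By \eqref{eq:arg}, $z$ is Delaunay and has degrees $m_i$. Moreover
\[
|X_{ij}|=\frac{c_{ki}(v)\,c_{lj}(v)}{c_{il}(v)\,c_{jk}(v)}=|\tilde X_{ij}|,
\]
because this quotient does not depend on the choice of horospheres at the four points. Part (1) gives a discrete CMC-1 surface, which is positive. Its horospheres $e^{v_i'}U_i$ satisfy $c_{ij}(v')=c_{ij}(v)$, and on a triangle this forces $v'=v$. The surface is unique because positive common points are unique.

Conversely, the horospheres of a positive surface with holonomy $\rho$ are $e^{v_i}U_i$ for a unique $v:V\to\RR$. The pattern $z$ of part (1) consists of positively oriented spherical triangles with chord lengths $c_{ij}(v)$. Now \eqref{eq:arg} gives the Delaunay property and \eqref{eq:cone}.
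\end{proof}

\section{Tangent horospheres on regular meshes}\label{sec:mesh}

From now on $f,K,\Omega'$ are as in Theorem \ref{thm:main}. Distances, gradients and integrals on $\Sigma$ refer to $\sigma$ unless stated otherwise. Triangles are lifted to $\hat\Sigma$ when $f$, $g$ or $A$ is evaluated on them.

\subsection{The Jacobi operator}
Put
\[
\|\varphi\|^2=\int|\nabla\varphi|^2+\varphi^2,\qquad B(\psi,\varphi)=\int\nabla\psi\cdot\nabla\varphi-2\psi\varphi .
\]
Let $\Omega$ be open and relatively compact. By the conformal invariance of the Dirichlet integral and the Poincar\'e inequality, $\|\cdot\|$ is equivalent on $H^1_0(\Omega)$ to the Sobolev norm of the smooth metric $ds^2$. Hence $H^1_0(\Omega)$ embeds compactly in $L^2$, and
\begin{equation}\label{eq:sobolev}
\|\varphi\|_{L^p}\le Cp\,\|\varphi\|\qquad(2\le p<\infty).
\end{equation}

\begin{lemma}\label{lem:domain}
There is an open set $\Omega\supset K$ with $\overline\Omega\subset\Omega'$ such that $B$ is non-degenerate on $H^1_0(\Omega)$.
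\end{lemma}
\begin{proof}
If $\Sigma$ is closed, take $\Omega=\Sigma$. Otherwise we argue as in the Morse index theorem \cite{Smale}. For small $t$ the sets $\Omega_t=\{\dist(\cdot,K)<t\}$ are connected and have closure in $\Omega'$, and $\Omega_{t'}\not\subset\overline{\Omega_t}$ for $t<t'$. Suppose that $B$ has a non-zero null vector $\varphi_n\in H^1_0(\Omega_{t_n})$ for each term of a strictly increasing sequence of small $t_n$. Each $\varphi_n$ is real analytic on $\Omega_{t_n}$, so it does not vanish identically outside $\Omega_{t_{n-1}}$. The $\varphi_n$ are therefore linearly independent. Also $B(\varphi_n,\varphi_k)=0$ for $k\le n$. Thus $\|\varphi\|^2=3\int\varphi^2$ on an infinite-dimensional space, which contradicts compactness.
\end{proof}

We fix this $\Omega$. The constants $c,C>0$, and those implied by $O(\cdot)$ and $\asymp$, depend only on $f,K,\Omega,\Omega',\kappa$. The size $h$ is always assumed small.

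\subsection{Regular meshes}
\begin{definition}\label{def:mesh}
A $\kappa$-regular mesh of size $h$ on $\Omega'$ is a finite simplicial complex of geodesic triangles in $\Sigma$, covering $\Omega'$, such that
\begin{enumerate}
\item $g$ maps each triangle isometrically onto a spherical triangle with sides in $[\kappa h,h]$ and angles at least $\kappa$;
\item every umbilic in the complex is a vertex;
\item the cross ratios $X^g$ of the points $g(i)$ satisfy $\kappa\le\Arg X^g\le\pi-\kappa$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:mesh}
There is $\kappa>0$ such that $\kappa$-regular meshes on $\Omega'$ exist for all small $h$.
\end{lemma}
\begin{proof}
We perturb a net, as in \cite{BDG}. In a compact neighbourhood of $\overline{\Omega'}$ take a maximal $h/3$-separated set containing the umbilics. Regard the umbilics as placed, and place the other points one at a time, moving each by less than $h/12$. When $p$ is treated, boundedly many placed points lie within $3h$ of it. So boundedly many circles pass through three distinct $g$-images of such points. The ball of radius $h/12$ about $p$ is mapped isometrically by $g$. By comparing areas, we can place $p$ with $g(p)$ at distance at least $ch$ from all these circles. The resulting set is $h/6$-separated and $5h/12$-dense.

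Near $\overline{\Omega'}$, an open disk containing no point of the set has radius at most $5h/12$ and contains no umbilic, so it is a spherical cap. By construction its boundary carries at most three points of the set. The triangles inscribed in such disks form the Delaunay triangulation, by the usual argument. Namely, triangles in overlapping disks lie on opposite sides of the common chord, and pushing a disk across an edge produces a triangle on the other side, so the triangles cover $\Omega'$.

The sides lie in $[h/6,h]$, and the bound on the circumradius bounds the angles from below. The disks are empty, so $\Arg X^g\in[0,\pi)$. The four $g$-images of the vertices of two adjacent triangles have mutual distances $\asymp h$, and the one placed last is at distance at least $ch$ from the circle through the others. Hence $\Arg X^g$ is bounded away from $0$ and $\pi$.
\end{proof}

Fix a $\kappa$-regular mesh. We only consider triangles meeting $\Omega$. Their vertices have bounded valence. Let $\mu$ be the area measure of $ds^2$, and let $\delta_\tau=\diam f(\tau)$.

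Away from the umbilics $ds^2\asymp\sigma$ and $\delta_\tau\asymp\mu(\tau)^{1/2}\asymp h$. Near an umbilic $q$ of degree $m$, we can rotate $g$ and choose a coordinate $w$ with $g=w^m$. With $d=\dist(\cdot,q)$ this gives
\begin{equation}\label{eq:delta}
ds^2\asymp d^{\,2/m-2}\sigma,\qquad
\delta_\tau\asymp\mu(\tau)^{1/2}\asymp h\,(h+d(p))^{1/m-1}\quad(p\in\tau).
\end{equation}
For the second formula, integrate radially if $q$ is a vertex of $\tau$. Otherwise $\tau$ lies outside the open star of $q$, and $d\asymp h+d(p)$ on $\tau$. The same argument shows that any two points of $\tau$ are joined in $\tau$ by a path of $ds$-length $O(\delta_\tau)$. Note that $\sum_\tau\delta_\tau^2\le C$.

\subsection{Horospheres at vertices}
Seen from a point of $f(\tau)$, the tangent horospheres at the vertices of $\tau$ nearly reproduce the spherical triangle $g(\tau)$.

\begin{lemma}\label{lem:local}
Let $i,j$ be distinct vertices of $\tau$. Then
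\begin{equation}\label{eq:det}
\det\big(A(i)\xi(i),A(j)\xi(j)\big)=\det\big(\xi(i),\xi(j)\big)\,\big(1+O(h\delta_\tau)\big).
\end{equation}
If $A$ is chosen with $g(i)=0$, then $A(i)^{-1}$ takes $U(j)$ to $(1+O(h\delta_\tau))\,(1,\nu_j)$, where $\nu_j\in S^2$ has complex coordinate $g(j)(1+O(h\delta_\tau))$.
\end{lemma}
\begin{proof}
Formula \eqref{eq:det} does not depend on the choice of $A$, so assume $g(i)=0$. Then $|g|\le h$ on $\tau$ and $|g(j)|\asymp h$. Let $Y=A(i)^{-1}A$ and $P=\operatorname{diag}(1/h,1)$. We have $dY=Y\omega$, and by \eqref{eq:bryant} each entry of $P\omega P^{-1}$ is at most $h|\eta|$ in modulus. Gronwall's inequality along a path of $ds$-length $O(\delta_\tau)$ gives $PY(j)P^{-1}=I+O(h\delta_\tau)$. Apply this matrix to $(g(j)/h,1)^T$, whose entries have modulus $\asymp1$. We get
\[
Y(j)\begin{pmatrix}g(j)\\1\end{pmatrix}=\begin{pmatrix}g(j)\,(1+O(h\delta_\tau))\\1+O(h\delta_\tau)\end{pmatrix}.
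\]
Both claims follow, using \eqref{eq:U} for the second.
\end{proof}

\subsection{Angles}
A function on the vertices is extended to each triangle $\tau$ as follows: project $g(\tau)$ radially onto the flat triangle with the same vertices, and interpolate linearly there. We call the extension piecewise linear. The projection distorts the metric by a factor $1+O(h^2)$. Write $\|\cdot\|_\tau$ and $B_\tau$ for the norm and the form integrated over $\tau$ only. For piecewise linear $\varphi$,
\begin{equation}\label{eq:norms}
\|\nabla\varphi\|_{L^2(\tau)}\asymp\osc_\tau\varphi,\qquad \|\varphi\|_\tau\asymp\osc_\tau\varphi+h\max_\tau|\varphi| .
\end{equation}

Take $U_i=U(i)$ in \eqref{eq:scaling}. Let $\beta^\tau(v)\in\RR^3$ be the angles of the spherical triangle with chord lengths $c_{ij}(v)$, and let $\bar\beta^\tau\in\RR^3$ be the angles of $\tau$ itself. We write $\varphi\cdot\beta^\tau=\sum_{i\in\tau}\varphi_i\beta_i^\tau$.

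\begin{lemma}\label{lem:angles}
If $|v|_\infty\le c$, then $\beta^\tau(v)$ is defined and equals $\bar\beta^\tau+O(h+|v|_\infty)$. For piecewise linear $\varphi,\psi$,
\begin{align}
|\varphi\cdot(\beta^\tau(0)-\bar\beta^\tau)|&\le Ch\delta_\tau\|\varphi\|_\tau,\label{eq:consistent}\\
|\varphi\cdot D\beta^\tau(v)\psi+B_\tau(\psi,\varphi)|&\le C(h+|v|_\infty)\|\psi\|_\tau\|\varphi\|_\tau .\label{eq:linear}
\end{align}
\end{lemma}
\begin{proof}
Consider a spherical triangle with chord lengths $ha_1,ha_2,ha_3$, and put $s=h^2$. The law of cosines reads
\[
\cos\beta_3=\frac{a_1^2+a_2^2-a_3^2-sa_1^2a_2^2/2}{2a_1a_2\sqrt{(1-sa_1^2/4)(1-sa_2^2/4)}} .
\]
Write the three angles as $\Theta(s,x)$, where $x=(\log a_n)_{n=1}^3$. The values $\bar x$ that come from mesh triangles lie in a compact set of non-degenerate Euclidean triangles. Near this set $\Theta$ is smooth up to $s=0$. By \eqref{eq:det}, the lengths $c_{ij}(v)$ correspond to
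\[
x_{ij}=\bar x_{ij}+\tfrac12(v_i+v_j)+O(h\delta_\tau),
\]
where the error does not depend on $v$. This gives the first claim.

Split $\Theta(s,x)=\Theta(0,x)+R(s,x)$. The first term consists of the Euclidean angles, whose sum is $\pi$. The term $R$ and its $x$-derivatives are $O(h^2)$, and the sum $a(s,x)$ of its components is the spherical area. Hence the components of $\beta^\tau(0)-\bar\beta^\tau$ are $O(h\delta_\tau)$ and their sum is $O(h^3\delta_\tau)$. With \eqref{eq:norms} this proves \eqref{eq:consistent}.

The Euclidean angles satisfy
\begin{equation}\label{eq:cot}
\partial\beta_i/\partial v_j=\tfrac12\cot\beta_k,\qquad \partial\beta_i/\partial v_i=-\tfrac12(\cot\beta_j+\cot\beta_k),
\end{equation}
see \cite{BPS,WZ}. Their contribution to $-\varphi\cdot D\beta^\tau(v)\psi$ is therefore $\int\nabla\psi\cdot\nabla\varphi$ over the Euclidean triangle with sides $c_{ij}(v)$. The metric of that triangle differs from the metric of $\tau$ by a factor $1+O(h+|v|_\infty)$. This gives the gradient term of $B_\tau$ within the permitted error.

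In the contribution of $R$, and in $\int_\tau\psi\varphi$, we may replace $\varphi,\psi$ by their values at one vertex $i$. By \eqref{eq:norms} this costs $O(h)\|\psi\|_\tau\|\varphi\|_\tau$. What remains of the contribution of $R$ is $\varphi_i\psi_i$ times the derivative of $a$ in the direction $(1,1,1)$. Since $a(s,x+t(1,1,1))=a(e^{2t}s,x)$ and $a(0,x)=0$, this derivative is
\[
2s\,\partial_sa=2a+O(h^4)=2\Area(\tau)+O\big(h^2(h+|v|_\infty)\big).
\]
This proves \eqref{eq:linear}.
\end{proof}

\section{Solving the cone angle equation}\label{sec:solve}

\subsection{Existence}
Call a vertex \emph{free} if its closed star lies in $\Omega$. Let $S_h\subset H^1_0(\Omega)$ be the space of piecewise linear functions vanishing at all other vertices.

\begin{proposition}\label{prop:exist}
There is $v\in S_h$ with $\|v\|\le Ch$ and $|v|_\infty\le Ch|\log h|$ such that $\sum_{\tau\ni i}\beta_i^\tau(v)=2\pi m(i)$ at every free vertex. For all $\varphi\in S_h$ it satisfies
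\begin{equation}\label{eq:weak}
|B(v,\varphi)|\le C\sum_\tau\big(h\delta_\tau+h|\log h|\,\|v\|_\tau\big)\|\varphi\|_\tau .
\end{equation}
\end{proposition}
\begin{proof}
Let $(\cdot,\cdot)$ be the inner product of $\|\cdot\|$. We first invert $B$ on $S_h$, by the standard argument for indefinite forms (compare \cite{Schatz}). We have $B(\psi,\varphi)=((1-T)\psi,\varphi)$ with $T$ compact, and $1-T$ is invertible by Lemma \ref{lem:domain}. Smooth functions with compact support in $\Omega$ that vanish near the umbilics are dense in $H^1_0(\Omega)$, since points have zero capacity. Each of them is within $O(h)$ of its interpolant, uniformly over $\kappa$-regular meshes. So the orthogonal projections $P_h$ onto $S_h$ tend strongly to the identity, and $P_hT\to T$ in norm. Hence $L=(1-P_hT)|_{S_h}$ is invertible, with $\|L^{-1}\|\le C$.

For $\varphi\in S_h$ we have $|\varphi|\ge|\varphi|_\infty/2$ on a set of area at least $ch^2$. Taking $p=|\log h|$ in \eqref{eq:sobolev} gives
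\begin{equation}\label{eq:sup}
|\varphi|_\infty\le Ch^{-2/p}\|\varphi\|_{L^p}\le C|\log h|\,\|\varphi\| .
\end{equation}

For small $v\in S_h$ define $N(v)\in S_h$ by
\[
(N(v),\varphi)=\sum_\tau\varphi\cdot\big(\bar\beta^\tau-\beta^\tau(v)\big)=\sum_i\varphi_i\Big(2\pi m(i)-\sum_{\tau\ni i}\beta^\tau_i(v)\Big),\qquad\varphi\in S_h.
\]
Lemma \ref{lem:angles}, the bound $\sum\delta_\tau^2\le C$ and the Cauchy--Schwarz inequality give
\[
\|L^{-1}N(0)\|\le C_1h,\qquad \|DN(v)-L\|\le C(h+|v|_\infty).
\]
By \eqref{eq:sup}, the map $v\mapsto v-L^{-1}N(v)$ has Lipschitz constant $O(h|\log h|)$ on the ball $\|v\|\le2C_1h$. It is therefore a contraction of this ball, and its fixed point satisfies $N(v)=0$. Finally, \eqref{eq:weak} follows by applying Lemma \ref{lem:angles} on each triangle to $0=N(0)+\int_0^1DN(tv)v\,dt$.
\end{proof}

\subsection{The gradient estimate}
The bound $\|v\|\le Ch$ would allow the energy of $v$ to concentrate on a few triangles. We show that, up to a logarithm, it is spread out like the area of $f$.

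\begin{proposition}\label{prop:gradient}
For every triangle $\tau$ meeting $K$, we have $\osc_\tau v\le Ch|\log h|\,\delta_\tau$.
\end{proposition}

For $p\in K$ let $D_r=D_r(p)$ be the ball of radius $2\arctan r$ about $p$, and rotate $g$ so that $g(p)=0$. Call $D_r$ \emph{standard} if $r\le1$, $D_r\subset\Omega$, and there is a holomorphic coordinate $w$ that identifies $D_r$ with $\{|w|<r^{1/m}\}$ and in which $g=w^m$, where $m=m(p)$. Put $\mathcal E(r)=\|\nabla v\|_{L^2(D_r)}$.

\begin{lemma}\label{lem:decay}
There is a constant $L_0\ge2$ such that, if $D_r$ is standard and $r\ge L_0h$, then
\[
\mathcal E(r/2)\le2^{-1/m}\Big(1+C(h/r)^{1/(8m)}\Big)\mathcal E(r)+Ch\,\mu(D_r)^{1/2}.
\]
\end{lemma}
\begin{proof}
Put $\mathcal E=\mathcal E(r)$, $\epsilon=(h/r)^{1/4}$ and $t=\epsilon^3r$, so that $h=\epsilon t$. We choose $L_0$ to make $\epsilon$ sufficiently small.

\emph{Step 1: $v$ is almost harmonic.} Let $\varphi\in S_h$ be supported in $D_r$. Then $\|\varphi\|_{L^2}\le Cr\|\nabla\varphi\|_{L^2}$. By \eqref{eq:sobolev},
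\[
\|v\|_{L^2(D_r)}\le Cr^{1/2}\|v\|_{L^4}\le Chr^{1/2}.
\]
Also $r\le C\mu(D_r)^{1/2}$ and $h|\log h|\le h^{1/2}\le\min(r^{1/2},\epsilon)$. Inserting these bounds and $\delta_\tau^2\asymp\mu(\tau)$ into \eqref{eq:weak} yields
\begin{equation}\label{eq:almost}
\Big|\int\nabla v\cdot\nabla\varphi\Big|\le C\big(h\,\mu(D_r)^{1/2}+\epsilon\mathcal E\big)\|\nabla\varphi\|_{L^2}.
\end{equation}

\emph{Step 2: harmonic replacement.} There are at least $c\epsilon^{-2}$ disjoint annuli $Z=D_{s+2t}\setminus D_{s-2t}$ in $D_r$ with $(1-2\epsilon)r\le s\le(1-\epsilon)r$. Choose one with $\|\nabla v\|_{L^2(Z)}\le C\epsilon\mathcal E$. Let $u$ be harmonic in $D_s$ and equal to $v$ elsewhere, and put $y=v-u\in H^1_0(D_s)$. Then $\|\nabla y\|_{L^2}$ and $\|\nabla u\|_{L^2(D_s)}$ are at most $\mathcal E$. Since $|\partial_wu|^2$ is subharmonic in $w$,
\begin{equation}\label{eq:harmonic}
\|\nabla u\|_{L^2(D_{r'})}\le(r'/s)^{1/m}\,\mathcal E\qquad(r'\le s).
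\end{equation}

\emph{Step 3: interpolation.} We use an operator of Scott--Zhang type \cite{SZ}. For each vertex $i$ choose a triangle containing it. Let $(\Pi\psi)_i$ be the value at $i$ of the $L^2$-projection of $\psi$ onto the linear functions on that triangle. Then $\Pi$ fixes piecewise linear functions. If $\tau^+$ is the union of the triangles meeting $\tau$, the Poincar\'e inequality on $\tau^+$ gives
\begin{equation}\label{eq:stable}
\|\nabla\Pi\psi\|_{L^2(\tau)}\le C\|\nabla\psi\|_{L^2(\tau^+)} .
\end{equation}
The function $\Pi y$ lies in $S_h$ and is supported in $D_{s+t}$. As $u$ is harmonic in $D_s$,
\begin{equation}\label{eq:split}
\|\nabla y\|_{L^2}^2=\int\nabla v\cdot\nabla\Pi y+\int\nabla v\cdot\nabla(y-\Pi y).
\end{equation}
The first integral is controlled by \eqref{eq:almost} and \eqref{eq:stable}. In the second, $y-\Pi y=\Pi u-u$. We divide the triangles on which this function is not zero into three groups.

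The triangles not contained in $D_{s-t}$ lie in $Z$. They contribute at most $C\epsilon\mathcal E^2$.

The triangles meeting $D_t$ have $\tau^+\subset D_{2t}$. By \eqref{eq:harmonic} and \eqref{eq:stable} they contribute at most $C\epsilon^{3/m}\mathcal E^2$.

For each remaining triangle, $u$ is harmonic on the $t/2$-neighbourhood $W_\tau\subset D_s$ of $\tau$, which contains no cone point. Apply \eqref{eq:stable} to the difference between $u$ and its nodal interpolant, and then use the interior estimates for harmonic functions:
\[
\|\nabla(u-\Pi u)\|_{L^2(\tau)}\le Ch^2\sup_{\tau^+}\big(|\nabla^2u|+|\nabla u|\big)\le C(h/t)^2\|\nabla u\|_{L^2(W_\tau)} .
\]
A point lies in at most $C(t/h)^2$ of the sets $W_\tau$. So this group contributes at most $C(h/t)\mathcal E^2=C\epsilon\mathcal E^2$.

Now \eqref{eq:split} gives $\|\nabla y\|_{L^2}^2\le Ch\,\mu(D_r)^{1/2}\|\nabla y\|_{L^2}+C\epsilon^{1/m}\mathcal E^2$, and hence
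\[
\|\nabla y\|_{L^2}\le Ch\,\mu(D_r)^{1/2}+C\epsilon^{1/(2m)}\mathcal E .
\]
Adding \eqref{eq:harmonic} with $r'=r/2$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gradient}]
Suppose that $D_R$ is standard, that $R\ge L_0h$, and that $\mu(D_r)^{1/2}\le\Lambda r^{1/m}$ for $r\le R$. Apply Lemma \ref{lem:decay} to the radii $2^{-n}R\ge L_0h$. There are $O(|\log h|)$ of them. The product of the factors $1+C(h/r)^{1/(8m)}$ is bounded, because the terms $(h/r)^{1/(8m)}$ form a geometric progression. Since $\mathcal E$ is monotone, we obtain
\begin{equation}\label{eq:iterate}
r^{-1/m}\mathcal E(r)\le C\big(R^{-1/m}\mathcal E(R)+\Lambda h|\log h|\big)\qquad(h\le r\le R).
\end{equation}

Let $d(p)$ be the distance from $p$ to the nearest umbilic. Fix $r_0>0$, independent of $h$, with two properties. First, every umbilic within $r_0$ of $K$ lies in $K$. Second, $D_r(p)$ is standard for $p\in K$ and $r\le r_0$ whenever $p$ is an umbilic or $r\le d(p)/4$.

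At an umbilic $q\in K$ of degree $m$, use \eqref{eq:iterate} with $R=r_0$. Here $\Lambda\le C$ by \eqref{eq:delta}, and $\mathcal E(R)\le\|v\|\le Ch$. Therefore
\begin{equation}\label{eq:umbilic}
\|\nabla v\|_{L^2(D_r(q))}\le Ch|\log h|\,r^{1/m}\qquad(h\le r\le r_0).
\end{equation}

Now let $p\in\tau\cap K$ and $d=d(p)$. We have $\tau\subset D_h(p)$, and by \eqref{eq:norms} it suffices to bound $\|\nabla v\|_{L^2(\tau)}$. If $d\ge r_0$, then \eqref{eq:iterate} at $p$, with degree $1$, $R=r_0/4$ and $r=h$, gives the bound $Ch^2|\log h|$.

If $d<r_0$, let $q$ be the nearest umbilic and $m$ its degree. For $d\le4L_0h$, estimate \eqref{eq:umbilic} with $r=(4L_0+1)h$ gives the bound $Ch^{1+1/m}|\log h|$. For $d>4L_0h$, use \eqref{eq:iterate} at $p$, with degree $1$, $R=d/4$ and $\Lambda=Cd^{1/m-1}$. Since $D_R(p)\subset D_d(q)$, estimate \eqref{eq:umbilic} gives $R^{-1}\mathcal E(R)\le Ch|\log h|\,d^{1/m-1}$. Taking $r=h$, we get the bound $Ch^2|\log h|\,d^{1/m-1}$.

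By \eqref{eq:delta}, each of the three bounds is at most $Ch|\log h|\,\delta_\tau$.
\end{proof}

\section{Convergence to smooth surfaces}\label{sec:conv}

\subsection{General meshes}
Glue the triangles meeting $K$ along their common edges. This gives a connected triangulated surface $M_h$ whose interior contains $K$. For small $h$ all its vertices are free.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\tilde z_i=G(i)$. A cross ratio is a quotient of four determinants as in \eqref{eq:det}, so $\tilde z$ is a circle pattern with $\tilde X=X^g(1+O(h))$. By Definition \ref{def:mesh}(3) it is Delaunay. At an interior vertex, $\sum_j\Arg\tilde X_{ij}$ is a multiple of $2\pi$ within $O(h)$ of $\sum_j\Arg X^g_{ij}=2\pi m(i)$. Hence $\tilde z$ has degrees $m_i=m(i)$.

The function $v$ of Proposition \ref{prop:exist} therefore solves \eqref{eq:cone} on $M_h$. Its cone metric is Delaunay, by \eqref{eq:arg} and because $\beta^\tau(v)=\bar\beta^\tau+O(h|\log h|)$. Theorem \ref{thm:weier}(2) gives a discrete CMC-1 surface $f_h$, for which $f_h(\tau)$ is the positive common point of the horospheres $e^{v_i}U(i)$, $i\in\tau$. This description is $\rho$-equivariant on $\hat\Sigma$. Claims (1) and (2) follow.

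It remains to locate $f_h(\tau)$ for $\tau=ijk$. Normalize $g(i)=0$ and apply the isometry $A(i)^{-1}$, which takes $f(i)$ to $O$. By Lemma \ref{lem:local}, the three horospheres become $e^{b_a}(1,\nu_a)$, $a\in\{i,j,k\}$, with $b_a=v_a+O(h\delta_\tau)$. The $\nu_a$ span a positively oriented triangle with sides $\asymp h$ and angles bounded below. Put $\epsilon=|\log h|\,\delta_\tau$, which tends to zero uniformly by \eqref{eq:delta}. Propositions \ref{prop:exist} and \ref{prop:gradient} give
\[
b_a=O(\epsilon),\qquad b_a-b_i=O(h\epsilon).
\]

A point $x=(\sqrt{1+|y|^2},y)$ with $y\in\RR^3$ lies on the three horospheres if and only if
\[
\sqrt{1+|y|^2}-y\cdot\nu_a=e^{-b_a},\qquad a=i,j,k .
\]
Let $n\in S^2$ be the circumcentre of the $\nu_a$, so that $n\cdot\nu_a=\lambda\in(\frac12,1)$. Write $y=y'+sn$ with $y'\perp n$. The differences of the equations are $y'\cdot(\nu_a-\nu_i)=e^{-b_i}-e^{-b_a}$ for $a=j,k$. They determine $y'$, and $|y'|=O(\epsilon)$. The remaining equation is
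\[
\sqrt{1+|y'|^2+s^2}-\lambda s=e^{-b_i}+y'\cdot\nu_i=1+O(\epsilon).
\]
By the intermediate value theorem it has a solution $s=O(\epsilon)$. The resulting point $x$ lies outside the half-space $\{y\cdot n\ge\lambda\sqrt{1+|y|^2}\}$ spanned by the circumdisk, so it is the positive common point. Thus $\dist(f_h(\tau),f(i))=O(\epsilon)$. Since $\dist(f(i),f(p))\le\delta_\tau$ for $p\in\tau$, claim (3) follows.
\end{proof}

The edges of $f_h$ converge along with its vertices. An edge is shorter than a semicircle in a horosphere, so its length is at most $\pi\sinh(D/2)$, where $D$ is the distance between its ends.

\subsection{Triangular lattices}
As in \cite{Bu18,Lam}, $C^\infty$-convergence of functions on lattices means that the difference quotients of every order converge locally uniformly to the corresponding derivatives. We regard $f_h$ as two functions on the lattice, one for each translation class of triangles.

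\begin{proposition}\label{prop:lattice}
Let $W\subset K$ be an open set without umbilics and with a holomorphic coordinate $w$. Suppose that in $W$ the meshes have the vertices and the combinatorics of $h\Gamma$, for a fixed triangular lattice $\Gamma$. Then $f_h\to f$ in $C^\infty(W)$.
\end{proposition}
\begin{proof}
Let $e_1,\dots,e_6$ be the edge vectors of $\Gamma$, and put $p_n(w)=(v(w+he_n)-v(w))/h$. By Propositions \ref{prop:exist} and \ref{prop:gradient}, $v$ and $p=(p_n)$ tend to zero locally uniformly. Write $\sigma=e^{2\psi}|dw|^2$. Recall that $c(U,U')^2=\langle U-U',U-U'\rangle$ and $\langle dU,dU\rangle=\sigma$. So for fixed $a\ne b$ the function
\[
h^{-1}c\big(U(w+ha),U(w+hb)\big)=|a-b|\,e^{\psi(w)}\Big(1+\tfrac h2\,d\psi(a+b)+O(h^2)\Big)
\]
is smooth in $(w,h)$ up to $h=0$. By \eqref{eq:cot}, the angle sum at $w$ is
\[
2\pi+h\sum_n\gamma_n\big(p_n+d\psi(e_n)\big)-h^2\Psi(w,h,v,p),
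\]
where $\Psi$ is smooth and the $\gamma_n$ are the cotangent weights of $\Gamma$. These weights are positive by Definition \ref{def:mesh}(3), and $\sum\gamma_ne_n=0$ by central symmetry. So \eqref{eq:cone} becomes
\[
\Delta_hv:=h^{-1}\sum_n\gamma_np_n=\Psi(w,h,v,p).
\]

The difference operator $\Delta_h$ is elliptic with constant coefficients. In the discrete Sobolev norms, local bounds for $v$ in $L^2$ and for $\Delta_hv$ in $H^k$ therefore give local bounds for $v$ in $H^{k+2}$, uniformly in $h$ \cite{TW}. As $\Psi$ is bounded, $v$ is locally bounded in $H^2$. As $\Psi$ is locally Lipschitz, the right side is then locally bounded in $H^1$, and $v$ in $H^3$. For $k\ge2$, bounds in $H^k$ are preserved under composition with smooth functions. By induction and the discrete Sobolev inequality, all difference quotients of $v$ are locally bounded. Since $v\to0$, they all tend to zero.

Finally, let $V_a=e^{v_a}U(a)$. The point $x=f_h(ijk)$ solves
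\[
\langle x,x\rangle=\langle x,V_i\rangle=-1,\qquad \langle x,(V_j-V_i)/h\rangle=\langle x,(V_k-V_i)/h\rangle=0 .
\]
The coefficients are smooth in $(w,h,v,p)$. At $h=v=p=0$ the point $x=f(w)$ is a non-degenerate solution, because $f$, $U$ and the image of $dU$ span $\RR^{3,1}$. By the implicit function theorem and Theorem \ref{thm:main}(3), $f_h=\Xi(w,h,v,p)$ for a smooth $\Xi$ with $\Xi(w,0,0,0)=f(w)$. The claim follows.
\end{proof}

On a relatively compact planar domain whose closure contains no umbilic, replacing the edges of a fine acute lattice by $\sigma$-geodesics changes its angles by $O(h)$ and gives a regular mesh. Thus Theorem \ref{thm:main} and Proposition \ref{prop:lattice} include the convergence theorem of \cite{Lam}, and extend its $C^\infty$ conclusion to multiply connected domains.

\end{document}
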